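\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RO}{\mathcal{RO}}
\newcommand{\sma}{\wedge}
\newcommand{\upis}{\underline{\pi}_\star}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{Natural operations beyond graded Tambara functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

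\begin{abstract}
Angeltveit and Bohmann proved that the homotopy of a $G$-spectrum with norm multiplication is an $\RO(G)$-graded Tambara functor. We construct further natural operations on this homotopy for every finite group $G$. We also prove that the Tambara structure, with coefficients in the equivariant stable stems, accounts for all natural operations exactly when $2|G|$ is inverted.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$. The zeroth homotopy groups of a commutative ring $G$-spectrum are related by restrictions, transfers and norms, and by work of Brun \cite{Br} and Strickland \cite{St} they form a Tambara functor \cite{Ta}. Ullman \cite{Ul} showed that every Tambara functor occurs, so that in degree zero nothing more can be said.

Angeltveit and Bohmann \cite{AB} extended the theorem of Brun and Strickland to all degrees and weakened its hypothesis. They ask only for a \emph{norm multiplication} on $E$, which is a compatible system of products and norm maps in the homotopy category, and they prove that $\upis(E)$ is then an $\RO(G)$-graded Tambara functor. This is the structure computed in recent papers such as \cite{Su,Zh}. The later structure theory of normed ring spectra, including the identification of the connective ones with space-valued Tambara functors \cite{CHLL,LLP}, assumes coherent multiplications.

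It is natural to expect that the theorem of \cite{AB} is optimal in the way that its degree zero predecessor is. A coherent multiplication gives power operations, but these are built from homotopies which a norm multiplication does not record. The clean statement would be that every natural operation is a composite of the Tambara operations and multiplication by elements of $\upis(\bS)$.

We show that this statement is false for every $G$, by constructing more operations under the same hypothesis on $E$. We then determine exactly the primes at which it is true.

\subsection{Statement of results}
Let $\Lambda$ be a subring of $\bQ$. Write $\cN_\Lambda$ for the category of $\Lambda$-local $G$-spectra with norm multiplication.

\begin{defn}
A \emph{natural operation} on $\cN_\Lambda$ is a natural transformation of set-valued functors
\[
 \upis(-)(A,\alpha)\to\upis(-)(B,\beta),
\]
where $A,B$ are finite $G$-sets with gradings $\alpha,\beta$. It is a \emph{Tambara polynomial} if it is built from restrictions, norms, transfers and elements of $\upis(\bS_\Lambda)$; see Definition \ref{d:poly}.
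\end{defn}

Since $A$ need not be transitive, this includes operations in several variables. For a representation $V$ of $H\leq G$, let $a_V\colon S^0\to S^V$ be the Euler class. Let $I_V\subset\pi_\star^HE$ be the ideal of classes which restrict to zero on every subgroup $K$ with $V^K\neq0$. Our first result strengthens the conclusion of the theorem of \cite{AB}. It is proved in Sections \ref{s:euler} and \ref{ss:omega}.

\begin{thm}\label{t:more}
Let $E$ be a $G$-spectrum with norm multiplication. The graded Tambara functor $\upis(E)$ has the following additional structure, natural in $E$.
\begin{enumerate}
\item For each $H\leq G$ and each $H$-representation $V$ of dimension $n\geq1$, there is a symmetric multilinear bracket on $I_V$ satisfying
\[
 a_V\cdot[d_0,\dots,d_n]_V=d_0\cdots d_n .
\]
If $H$ is a $p$-group and $V^H=0$, it gives a natural operation $\pi_0^H\to\pi_V^H$ which is not a Tambara polynomial.
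\item For each $H\leq G$ of prime order $p$, there is an operation $\omega\colon\pi_0^HE\to\pi_1^HE$ with $p\omega=0$ which is not a Tambara polynomial. If $p$ is odd, then $\omega$ vanishes on every commutative ring $G$-spectrum.
\end{enumerate}
\end{thm}

Thus new operations appear already in integer degrees. For odd $p$, the operation $\omega$ is an obstruction to refining a norm multiplication to a commutative ring structure.

Our main theorem says how much the Tambara structure misses. We prove it at the end of the paper, as Theorem \ref{t:main_restated}.

\begin{thm}\label{t:main}
Every natural operation on $\cN_\Lambda$ is a Tambara polynomial if and only if $2|G|$ is invertible in $\Lambda$. For arbitrary $\Lambda$, the group of natural operations modulo Tambara polynomials is a torsion group. It has $p$-torsion if and only if $p$ divides $2|G|$ and $p\notin\Lambda^\times$. If in addition $p$ divides $|G|$, this $p$-torsion has unbounded exponent.
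\end{thm}

When $2|G|$ is invertible, Proposition \ref{p:free} computes the group of natural operations explicitly. For $G=C_2$ we can also say, modulo $2$, exactly how far division by Euler classes goes. In particular the number $n+1$ in Theorem \ref{t:more} cannot be lowered in general. Here $\sigma$ is the sign representation.

\begin{thm}\label{t:C2}
Let $G=C_2$, let $d=N_e^G\res_e^Gx-x^2$ for $x\in\pi_0^G$, and let $n\geq1$. A polynomial $f\in\bZ[x,d]$ has the form $a_\sigma^n\theta+2\theta'$, with $\theta$ and $\theta'$ natural operations on $\cN_\bZ$, if and only if $f\in(2,d^{n+1})$.
\end{thm}

We do not obtain a presentation of all natural operations at the primes dividing $2|G|$.

Several ingredients are due to others. That a power of $I_V$ is divisible by $a_V$ is a classical nilpotence argument, treated systematically in \cite{MNN}. What we add is that one more factor makes the quotient canonical. The divisibility of fixed point degrees used in Proposition \ref{p:notpoly} is a weak form of a phenomenon studied by Landweber \cite{La}. Lemma \ref{l:orbit} is a homotopy category analogue of Wimmer's model for commutative ring $G$-spectra away from $|G|$ \cite{Wi}.

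\section{Norm multiplications and Tambara polynomials}

\subsection{Norm multiplications}
For a finite $G$-set $A$, let $\cS(A)$ be the homotopy category of spectra indexed on the translation category of $A$, with the genuine model structure \cite[\S3]{AB}. Thus $\cS(G/H)$ is the $H$-equivariant stable category. A map $f\colon A\to B$ gives a pullback functor $f^*$, an indexed wedge $f_!$ and an indexed smash product $f_\otimes$ \cite{HHR}. By the Wirthm\"uller isomorphism, $f_!$ is both left and right adjoint to $f^*$. We write $E_A$ for the pullback to $A$ of a $G$-spectrum $E$. A grading $\alpha$ on $A$ determines a sphere $S^\alpha\in\cS(A)$, and $\upis(E)(A,\alpha)=[S^\alpha,E_A]$.

\begin{defn}[\cite{AB}]
A \emph{norm multiplication} on $E$ consists of maps $\mu_f\colon f_\otimes E_A\to E_B$ in $\cS(B)$, one for each $f\colon A\to B$. They are stable under pullback and satisfy $\mu_{gf}=\mu_g\circ g_\otimes\mu_f$ and $\mu_{\id}=\id$. A \emph{morphism} is a homotopy class of maps commuting with all the $\mu_f$.
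\end{defn}

The normalization $\mu_\id=\id$ is implicit in \cite{AB}. Commutative ring $G$-spectra have norm multiplications. For the trivial group, a norm multiplication is a homotopy commutative ring structure.

\begin{lemma}\label{l:constructions}
Products and localizations $E\to E_\Lambda$ inherit norm multiplications. So do restriction $i^*$ to a subgroup $H$ and coinduction $i_*=F_H(G_+,-)$. The projections, the localization map, the unit $E\to i_*i^*E$ and the counit $i^*i_*R\to R$ are morphisms.
\end{lemma}

\begin{proof}
For a product, use the maps $f_\otimes(\prod E_k)_A\to f_\otimes(E_k)_A\to(E_k)_B$. The map $f_\otimes E_A\to f_\otimes(E_\Lambda)_A$ is a $\Lambda$-local equivalence, since the geometric fixed points of a norm are smash products of geometric fixed points. So $\mu_f$ extends uniquely to $E_\Lambda$.

For $i^*E$, use the maps $\mu_{G\times_Hf}$. For $i_*R$, let $\mu_f$ be adjoint to
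\[
 f_\otimes(i^*i_*R)_A\to f_\otimes R_A\to R_B.
\]
The axioms, and the claim about the unit, hold because they hold for the adjoint maps. The counit commutes with $\mu_f$ when $f$ is a restricted map of $G$-sets, and every map of $H$-sets is a pullback of such a map.
\end{proof}

In particular a natural operation for $H$ is also one for $G$. Note that the counit is split surjective as a map of $H$-spectra.

\subsection{Tambara polynomials}
The norm of $x\colon X\to E_A$ along $f$ is $N_fx=\mu_f\circ f_\otimes x$. The transfer of $y\colon t^*X\to E_D$ along $t\colon D\to B$ is the composite
\[
 \tr_ty\colon X\to t_!t^*X\xrightarrow{t_!y}t_!t^*E_B\to E_B.
\]

\begin{defn}\label{d:poly}
A \emph{Tambara polynomial} from $(A,\alpha)$ to $(B,\beta)$ is an operation of the form
\[
 x\longmapsto\tr_t\big(N_n(r^*x)\circ c\big),
\]
where $A\xleftarrow{r}T\xrightarrow{n}D\xrightarrow{t}B$ is a diagram of finite $G$-sets and $c\colon t^*S^\beta\to(n_\otimes r^*S^\alpha)_\Lambda$ is a map in $\cS(D)$.
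\end{defn}

The coefficient $c$ is an element of $\upis(\bS_\Lambda)$. The graded bispans of \cite{AB} act by the polynomials in which $c$ comes from maps of gradings. Polynomials form a group under disjoint union of diagrams. They are closed under composition, by the rules of \cite[\S5]{AB} for moving restrictions, norms and transfers past one another.

Geometric fixed points give a ring homomorphism $\Phi^H\colon\pi_\star^HE\to\pi_*\Phi^HE$. It kills transfers from proper subgroups, and $\Phi^Ha_V=1$ if $V^H=0$. Decomposing $D$ into orbits therefore gives the following test.

\begin{lemma}\label{l:test}
Let $\theta$ be a Tambara polynomial from $(A,0)$ to $(G/H,\beta)$. Then $\Phi^H\theta(x)$ is a finite sum of terms $\Phi^H(c)\Phi^H(m)$ with $c\in\pi_\beta^H\bS_\Lambda$ and $m\in\pi_0^HE$. \qed
\end{lemma}

\section{Division by Euler classes}\label{s:euler}

\subsection{The bracket}
Let $V$ be an $H$-representation of dimension $n\geq1$. Choose a finite $H$-set $Z$ such that $Z^K\neq\emptyset$ exactly when $V^K\neq0$, and form the cofiber sequence
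\[
 Z_+\to S^0\xrightarrow{i}C.
\]
Then $C^{\sma m}$ is the unreduced suspension of the join $Z^{*m}$, and $S^V$ is the unreduced suspension of the unit sphere $S(V)$.

The $H$-CW complex $S(V)$ has dimension $n-1$, and $(Z^{*m})^K$ is $(m-2)$-connected for each of its isotropy groups $K$. By obstruction theory there is an $H$-map $S(V)\to Z^{*n}$, and there is a unique homotopy class of $H$-maps $S(V)\to Z^{*(n+1)}$. Suspending the latter gives
\[
 j\colon S^V\to C^{\sma(n+1)},\qquad j\circ a_V=i^{\sma(n+1)}.
\]
By uniqueness, $j$ is invariant under permutations of the factors. Also by uniqueness, for each $k$ it factors through the map $C^{\sma n}\to C^{\sma(n+1)}$ which inserts $i$ in the $k$th position.

Let $d_k\in\pi_{\alpha_k}^HE$ lie in $I_V$, for $0\leq k\leq n$. Each $d_k$ vanishes on $S^{\alpha_k}\sma Z_+$, so it extends to a map $e_k\colon S^{\alpha_k}\sma C\to E$. We define
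\[
 [d_0,\dots,d_n]_V=(e_0\cdots e_n)\circ(\id\sma j)\in\pi^H_{\alpha_0+\dots+\alpha_n+V}E.
\]

\begin{prop}\label{p:bracket}
The bracket is independent of all choices. It is natural in $E$ and commutes with restriction to subgroups. It is $\pi_\star^HE$-linear in each variable, and it is symmetric up to the isomorphisms permuting the spheres $S^{\alpha_k}$. It satisfies $a_V[d_0,\dots,d_n]_V=d_0\cdots d_n$.
\end{prop}

\begin{proof}
Since $j$ factors through $i$ in the $k$th position, the bracket is the product of $d_k$ with a class which does not involve $e_k$. Hence it is independent of $e_k$ and linear in $d_k$. This holds for every $k$, so we may change the extensions one at a time.

Given another choice $Z'$, there is an $H$-map $Z\to Z'$. The induced map $C\to C'$ carries $j$ to $j'$ by uniqueness, and extensions over $C'$ restrict to extensions over $C$. So the bracket is independent of $Z$. Naturality and compatibility with restriction follow, because we may use the images of the $e_k$ as extensions. The last two claims follow from the corresponding properties of $j$.
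\end{proof}

The bracket is only partially defined. It is the norms that supply natural elements of its domain. Let $H$ be a $p$-group and suppose $V^H=0$. For $x\in\pi_0^HE$ put
\[
 d(x)=\prod_K\big(N_K^H\res_K^Hx-x^p\big),
\]
where $K$ runs over the maximal subgroups of $H$. Each $K$ is normal of index $p$, so by the double coset formula the factor indexed by $K$ restricts to zero on $K$. Thus $d(x)\in I_V$, and we obtain a natural operation
\[
 \theta_V\colon\pi_0^HE\to\pi_V^HE,\qquad\theta_V(x)=[d(x),\dots,d(x)]_V.
\]

\begin{prop}\label{p:notpoly}
If $p\notin\Lambda^\times$, then $\theta_V$ is not a Tambara polynomial on $\cN_\Lambda$. Suppose further that $H$ has order $p$ and that $V$ is the sum of $k$ copies of a faithful complex character $L$. If $m\theta_V$ is a Tambara polynomial for an integer $m$, then $v_p(m)\geq k/(p-1)$.
\end{prop}

\begin{proof}
We evaluate on the $\Lambda$-localization of
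\[
 \bP=\Sigma^\infty_+\coprod_{l\geq0}B_G\Sigma_l,
\]
the free commutative ring $G$-spectrum on a class of degree zero. Let $x$ be the restriction of this class to $H$. The components of $(B_G\Sigma_l)^H$ are the isomorphism classes of $H$-sets with $l$ elements. So $\pi_0\Phi^H\bP_\Lambda$ is a polynomial ring over $\Lambda$ on classes $Y_K=\Phi^H(N_K^H\res_K^Hx)$, one for each conjugacy class of subgroups of $H$. We find that
\[
 \Phi^H\theta_V(x)=\prod_{K\text{ maximal}}(Y_K-Y_H^p)^{n+1},
\]
and this polynomial has a coefficient equal to $1$. By Lemma \ref{l:test}, if $m\theta_V$ is a Tambara polynomial then $m$ lies in the ideal $\Phi^H(\pi_V^H\bS_\Lambda)$ of $\Lambda$.

Let $c\in\pi_V^H\bS_\Lambda$. The element $a_Vc$ of the localized Burnside ring has mark $\Phi^Hc$ at $H$. It has mark $0$ at the trivial subgroup, since $V\neq0$. The marks of a $p$-group are congruent modulo $p$, so $\Phi^Hc\in p\Lambda$. This proves the first claim.

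In the second case, the Thom isomorphism in equivariant $K$-theory shows that the image of $a_Vc$ in $R(H)\otimes\Lambda$ is divisible by $(1-L)^k$. Its character at a generator of $H$ is $\Phi^Hc$. Hence $\Phi^Hc\in(1-\zeta_p)^k\Lambda[\zeta_p]$, which gives the bound.
\end{proof}

Together these two propositions prove part (1) of Theorem \ref{t:more}.

\subsection{The group of order two}

\begin{proof}[Proof of Theorem \ref{t:C2}]
We have $d^{n+1}=a_\sigma^n\theta_{n\sigma}$, so every $f\in(2,d^{n+1})$ has the required form.

For the converse, let $P=H\bF_2\sma\Sigma^\infty_+\coprod_lB\Sigma_l$. The ring $\pi_*P$ is polynomial, and its generators include the fundamental class $x$ and the Dyer--Lashof operation $Q_1x$, in lower indexing \cite{CLM}. Give $P$ the trivial action. Then $E=F(EG_+,P)$ is a commutative ring $G$-spectrum \cite[\S2.2]{HM}, and
\[
 \pi_0^GE=\prod_{i\geq0}\pi_iP\cdot t^i,
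\]
where $t$ generates $H^1(BG;\bF_2)$. Regard $x$ as a constant series. The norm is the total power operation, so
\[
 d=\sum_{i\geq1}Q_i(x)\,t^i.
\]
The Thom isomorphism identifies $\pi_{n\sigma}^GE$ with $\prod_{i\geq0}\pi_{n+i}P\cdot t^i$. Under this identification, restriction to the trivial group takes the constant term, and $a_\sigma^n$ acts as $t^n$.

Let $\theta\colon\pi_0^G\to\pi_{n\sigma}^G$ be a natural operation. The class $x$ defines a map of homotopy commutative rings from $\bS[x]=\bigvee_{l\geq0}\bS$ to $P$. Lemma \ref{l:constructions} gives morphisms
\[
 E\to F(G_+,P)\leftarrow F(G_+,\bS[x]),
\]
and on $\pi_\star^G$ the first is restriction to the trivial group. By naturality, $\res_e^G\theta(x)$ comes from $\pi_n(\bS[x])$. It is therefore zero, because $n\geq1$ and $P$ is an $H\bF_2$-algebra. So $a_\sigma^n\theta(x)$ is divisible by $t^{n+1}$.

Now suppose that $f=a_\sigma^n\theta+2\theta'$ and that $f$ is nonzero modulo $2$. Write $f\equiv d^kg$ with $g(x,0)\not\equiv0$ modulo $2$. The value of $f$ in $\pi_0^GE$ has leading term $g(x,0)Q_1(x)^kt^k\neq0$. Hence $k\geq n+1$.
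\end{proof}

\begin{remark}
For $G=C_2$ the functor $\pi_0^G$ on $\cN_\bZ$ is not corepresentable. In a universal example, $d$ would be divisible by $a_\sigma$ because it restricts to zero, and this would contradict the case $n=1$ of Theorem \ref{t:C2}. So there is no free object from which the operations could be read off.
\end{remark}

\section{Secondary operations}

\subsection{A secondary norm}\label{ss:omega}
Let $H\leq G$ have prime order $p$, with generator $\gamma$ and real regular representation $\rho$. Let $a\colon S^1\to S^\rho$ be the inclusion of the fixed line, and define
\[
 \nu\colon\pi_1^eE\to\pi_1^HE,\qquad\nu(y)=N_e^H(y)\circ a.
\]

\begin{lemma}
The function $\nu$ is additive, and $\nu(\gamma y)=\nu(y)$.
\end{lemma}

\begin{proof}
By the distributive law, $N(y+y')-N(y)-N(y')$ is a transfer from the trivial group. It is killed by $a$, which is nonequivariantly null. By functoriality of norms, $N(\gamma y)$ is the composite of $N(y)$ with a self-map of $S^\rho$ which permutes the coordinates. Such a map fixes $a$.
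\end{proof}

Consider the cofiber sequence
\[
 H_+\to S^0\xrightarrow{i}C\xrightarrow{\partial}\Sigma H_+.
\]
The map $\partial$ identifies $\pi_1^e\Sigma^\infty C$ with the augmentation ideal $J\subset\bZ[H]$. Let $\ell$ be a loop in $C$ which represents $\gamma-1$.

For $x\in\pi_0^HE$, the class $d(x)=N_e^H\res_e^Hx-x^p$ restricts to zero, so it extends to an $H$-map $e\colon\Sigma^\infty C\to E$. We define
\[
 \omega(x)=\nu(e_*\ell)\in\pi_1^HE.
\]
Two extensions differ by a map $w\circ\partial$, where $w\colon\Sigma H_+\to E$ corresponds to an element of $\pi_1^eE$. Changing $e$ in this way changes $e_*\ell$ by $(\gamma-1)w$, which $\nu$ kills. So $\omega$ is well defined, and hence natural. Since $p(\gamma-1)\in J^2$, the same reasoning gives $p\omega=0$.

\begin{prop}\label{p:omega}
If $p$ is odd, then $\omega$ vanishes on commutative ring $G$-spectra. For any prime $p\notin\Lambda^\times$, the operation $\omega$ is not a Tambara polynomial on $\cN_\Lambda$.
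\end{prop}

\begin{proof}
For the first claim it suffices to treat the free commutative ring $G$-spectrum on $G/H_+$. Its underlying spectrum is the suspension spectrum of a disjoint union of classifying spaces of products of symmetric groups. Its group $\pi_1^e$ is therefore killed by $2$. So $2\omega(x)=0=p\omega(x)$.

For the second claim, Lemma \ref{l:test} shows that if $\omega$ is a polynomial, then $\Phi^H\omega(x)$ always lies in $\pi_1\bS\cdot\pi_0\Phi^HE$. It then has zero image in $H_1(\Phi^HE)$. We construct an $H$-spectrum $R$ with norm multiplication for which this image has order $p$. The $\Lambda$-localization of $i_*R$ then gives a contradiction, by Lemma \ref{l:constructions}.

Consider the $H$-space
\[
 M=\Omega^\infty(H\underline{\bZ}\vee\Sigma^\infty C)\simeq\bZ\times\Omega^\infty\Sigma^\infty C.
\]
For a map $f\colon A\to B$ of finite $H$-sets, write $f_\times$ for the indexed cartesian product. The transfer gives infinite loop maps $\tau_f\colon f_\times M_A\to M_B$, which satisfy the axioms for a norm multiplication on the level of spaces. We will perturb them.

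The discrete $H$-set $f_\times\bZ$ consists of the pairs $(b,s)$ with $b\in B$ and $s\colon f^{-1}(b)\to\bZ$. The underlying space of $\Omega^\infty\Sigma^\infty C$ is connected. So a homotopy class of $H$-maps from a discrete $H$-set to this space amounts to an element of $\pi_0^H\Sigma^\infty C$ for each fixed point. Define $\delta_f$ on a fixed point by
\[
 \delta_f(b,s)=\Big(\sum_{O}s(O)\Big)\cdot i.
\]
Here $O$ runs over the free orbits in $f^{-1}(b)$, and $s(O)$ is the constant value of $s$ on $O$. We regard $\delta_f$ as a map $f_\times M_A\to M_B$ which factors through $f_\times\bZ$ and has first coordinate zero. Put $\mu_f=\tau_f+\delta_f$.

Clearly $\mu_\id=\id$, and the $\mu_f$ are stable under pullback. Since $\tau_g$ is additive, the composition axiom reduces to
\[
 \delta_{gf}=\delta_g\circ g_\times\tau_f+\tau_g\circ g_\times\delta_f.
\]
Both sides factor through $(gf)_\times\bZ$, so we may compare them at a fixed point. The first term on the right sums over the free orbits of $A$ which lie over free orbits of $B$. The second sums over those which lie over fixed points of $B$; the free orbits of $B$ contribute nothing to it because $\pi_0^e\Sigma^\infty C=0$. This proves the identity. As $\Sigma^\infty_+f_\times\cong f_\otimes\Sigma^\infty_+$, we obtain a norm multiplication on $R=\Sigma^\infty_+M$.

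Let $x\in\pi_0^HR$ be the class of the point $(1,0)$. Then $x^p$ is the class of $(p,0)$, while $N_e^H\res_e^Hx$ is the class of $(p,i)$. The map $C\to M$ sending $c$ to $(p,c)$ therefore provides an extension $e$ of $d(x)$. For this choice, $e_*\ell$ is the reduced class of the loop $\ell$ in the component $\{p\}\times\Omega^\infty\Sigma^\infty C$.

Under the diagonal isomorphism $\Phi^HN_e^H\cong\id$, the class $\Phi^H\omega(x)$ is the image of $e_*\ell$ under the suspension of
\[
 M\cong\mathrm{Map}(H,M)^H\xrightarrow{\mu}M^H.
\]
On fundamental groups this map is the transfer, because $\delta$ is locally constant. So the Hurewicz image of $\Phi^H\omega(x)$ in $H_1(M^H)$ is $\tr_e^H(\ell)$, lying in a summand isomorphic to $\pi_1^H\Sigma^\infty C$. By the tom Dieck splitting \cite[\S V.11]{LMS}, $\tr_e^H(\ell)$ is the class of $\gamma-1$ in the direct summand
\[
 \pi_1(\Sigma^\infty C_{hH})=J/J^2\cong\bZ/p
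\]
of $\pi_1^H\Sigma^\infty C$. It has order $p$.
\end{proof}

This completes the proof of Theorem \ref{t:more}.

\subsection{The prime two}
The prime $2$ is exceptional even for groups of odd order. Write $\bS\xrightarrow{i}\bS/2\xrightarrow{q}S^1$ for the cofiber sequence of the Moore spectrum, and fix $z\in\pi_4(\bS/2)$ with $qz=\eta^3$. Recall that $\eta^3$ is nonzero and divisible by $2$, and that $\pi_4\bS=0$.

Let $x,y\in\pi_1^eE$. Graded commutativity gives $2x^2=2y^2=0$, so $y^2$ extends to a map $u\colon\Sigma^2\bS/2\to E$. Define
\[
 \chi(x,y)=x^2\cdot(u\circ\Sigma^2z)\in\pi_8^eE.
\]
Changing $u$ changes this class by $x^2w\eta^3$ for some $w\in\pi_3^eE$, and that is zero. So $\chi$ is a natural operation, and $2\chi=0$.

\begin{prop}\label{p:two}
If $2\notin\Lambda^\times$, then $\chi$ is not a Tambara polynomial on $\cN_\Lambda$.
\end{prop}

\begin{proof}
Give $R_0=\bS\vee S^1\vee\Sigma^2\bS/2$ the multiplication for which the first summand is the unit, $S^1\sma S^1$ maps to the third summand by $i$, and all other products are zero. It is associative because all triple products of the non-unit summands vanish. It is commutative because $-i=i$. Let $R=(R_0\sma R_0)_\Lambda$, and let $x,y\in\pi_1R$ be the classes of the two copies of $S^1$.

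The class $\chi(x,y)$ is $i\sma z$, in the summand $\Sigma^4\bS/2\sma\bS/2$. The kernel of
\[
 (i\sma\id)_*\colon\pi_4(\bS/2)\to\pi_4(\bS/2\sma\bS/2)
\]
is $2\pi_4(\bS/2)$. This subgroup is killed by $q$, so it does not contain $z$. Hence $\chi(x,y)\neq0$. On the other hand, a class of degree $8$ in the $\pi_*\bS_\Lambda$-algebra generated by $x$ and $y$ has component $cx^2y^2$ in this summand, with $c\in\pi_4\bS_\Lambda=0$. So $\chi(x,y)$ is not in that algebra.

In a Tambara polynomial with target $G/e$, the $G$-sets $D$ and $T$ are free. Such a polynomial is therefore an ordinary polynomial over $\pi_*\bS_\Lambda$ in the conjugates of its arguments. Evaluate on the invariant classes $(x)_{g\in G}$ and $(y)_{g\in G}$ in $\pi_1^eF(G_+,R)$, and apply the counit. The previous paragraph shows that $\chi$ is not of this form.
\end{proof}

\section{Completeness of the Tambara operations}

\subsection{Geometric fixed points}
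Until Section \ref{ss:main} we assume that $2|G|\in\Lambda^\times$. Let $\cH$ be the $\Lambda$-local nonequivariant stable homotopy category, and let $\cO$ be the category of transitive $G$-sets. Let $\cO_A$ be the groupoid whose objects are maps $U\to A$ with $U\in\cO$ and whose morphisms are isomorphisms over $A$. For $X\in\cS(A)$, write $\Phi^UX$ for the geometric fixed points of the pullback of $X$ to $U$. We use two known facts.

\begin{enumerate}
\item[(a)] The functors $\Phi^U$ give an equivalence from the $\Lambda$-local part of $\cS(A)$ to the category of functors $\cO_A\to\cH$.
\item[(b)] For $f\colon A\to B$ and $U\to B$ there is a natural isomorphism $\Phi^Uf_\otimes X\cong\bigwedge_W\Phi^WX$, where $W$ runs over the orbits of $U\times_BA$. These isomorphisms are compatible with composition and pullback.
\end{enumerate}

Fact (a) is the splitting of $G$-spectra away from $|G|$ into spectra with Weyl group actions \cite{Wi}; see \cite[Appendix A]{GM} for the rational case. We have restated it in the homotopy category. This is legitimate because, for a finite group of invertible order, equivariant homotopy classes are the invariant homotopy classes, and every action in $\cH$ is a retract of an induced one. Fact (b) is the formula of \cite{HHR} for the geometric fixed points of a norm. Its compatibilities hold because norms and geometric fixed points are parts of one functor on spans of finite groupoids \cite[\S9]{BH}.

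\begin{lemma}\label{l:orbit}
Sending $E$ to $U\mapsto\Phi^UE$ gives an equivalence from $\cN_\Lambda$ to the category of functors from $\cO$ to commutative monoids in $\cH$.
\end{lemma}

\begin{proof}
For a finite $G$-set $T$, put $E\langle T\rangle=\bigwedge_W\Phi^WE$, where $W$ runs over the orbits of $T$. By (a) and (b), a map $\mu_f$ is the same as a family of maps $E\langle U\times_BA\rangle\to E\langle U\rangle$ which is natural in $U\in\cO_B$. Stability under pullback says exactly that the member indexed by $U$ is a map $m_g$ depending only on the projection $g\colon U\times_BA\to U$, naturally in isomorphisms of arrows.

Define $m_g$ for an arbitrary $g\colon T\to T'$ by smashing over the orbits of $T'$. The remaining axioms say that $m_\id=\id$ and $m_{g'g}=m_{g'}m_g$. So a norm multiplication is an extension of $T\mapsto E\langle T\rangle$ from isomorphisms to a symmetric monoidal functor on all finite $G$-sets. Morphisms correspond to monoidal transformations.

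The monoidal product of $G$-sets here is the coproduct. Such a functor is therefore the same as a finite coproduct preserving functor to commutative monoids in $\cH$, and that is the same as an arbitrary functor from $\cO$ to commutative monoids.
\end{proof}

\subsection{The free object}
Fix $(A,\alpha)$. For $W\in\cO_A$ the spectrum $\Phi^WS^\alpha$ is a sphere. So $L(W)=H_*(\Phi^WS^\alpha;\Lambda)$ is a graded $\Lambda$-module of rank one, on which automorphisms of $W$ act by signs. Let $Q$ be the left Kan extension of $L$ along $\cO_A\to\cO$:
\[
 Q(U)=\colim_{A\leftarrow W\to U}L(W).
\]
The colimit is taken over a groupoid. Since $2$ is invertible, $Q(U)$ is free, with one generator for each isomorphism class of spans whose automorphisms act trivially on $L(W)$. Let $P(U)$ be the free graded commutative $\Lambda$-algebra on $Q(U)$. Again because $2$ is invertible, $P(U)$ is a free $\Lambda$-module.

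A free graded $\Lambda$-module $P$ determines a wedge $\bS\otimes P$ of $\Lambda$-local spheres, characterized by
\[
 [\bS\otimes P,X]=\Hom(P,\pi_*X)\qquad\text{for }X\in\cH.
\]
This construction is symmetric monoidal for the Koszul sign rule. By Lemma \ref{l:orbit}, the functor $U\mapsto\bS\otimes P(U)$ corresponds to an object $F\in\cN_\Lambda$.

\begin{prop}\label{p:free}
The object $F$ corepresents $\upis(-)(A,\alpha)$ on $\cN_\Lambda$. Consequently the group of natural operations from $(A,\alpha)$ to $(G/H,\beta)$ is
\[
 \bigoplus_{K}\Hom_{W_HK}\big(H_*(\Phi^KS^\beta;\Lambda),\ \pi_*\bS_\Lambda\otimes P(G/K)\big),
\]
where $K$ runs over the conjugacy classes of subgroups of $H$.
\end{prop}

\begin{proof}
By Lemma \ref{l:orbit}, a morphism $F\to E$ is a family of graded ring maps $P(U)\to\pi_*\Phi^UE$ which is natural on $\cO$. This is the same as a natural family of linear maps $Q(U)\to\pi_*\Phi^UE$. By the universal property of $Q$, that is the same as a family $L(W)\to\pi_*\Phi^WE$ which is natural on $\cO_A$. By (a), such a family is a map $S^\alpha\to E_A$.

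The Yoneda lemma now identifies the natural operations with $\upis(F)(G/H,\beta)$, and (a) evaluates this group.
\end{proof}

\begin{prop}\label{p:complete}
Every natural operation on $\cN_\Lambda$ is a Tambara polynomial.
\end{prop}

\begin{proof}
Let $\iota\in\upis(F)(A,\alpha)$ be the universal class. It suffices to show that every element of $\upis(F)(B,\beta)$ is the value of a polynomial on $\iota$.

For each diagram $A\xleftarrow{r}T\xrightarrow{n}U$ with $U$ transitive, we have the monomial $N_nr^*\iota$. It is adjoint to a map of $G$-spectra $p_!n_\otimes r^*S^\alpha\to F$, where $p\colon U\to G/G$. Let $X\to F$ be the $\Lambda$-localization of the wedge of all these maps, over isomorphism classes of diagrams.

By (b), $\Phi^U(N_nr^*\iota)$ is the product in $P(U)$ of the classes indexed by the spans $A\leftarrow W\to U$, as $W$ runs over the orbits of $T$. These products span $P(U)$, so $\Phi^UX\to\Phi^UF$ is surjective on homotopy groups. Its target is a wedge of spheres, so it has a section in $\cH$. Averaging over the automorphisms of $U$ makes the section equivariant. By (a), the map $X\to F$ has a section.

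Any map $S^\beta\to F_B$ therefore lifts to $X_B$, and by compactness it lifts to a finite subwedge. Taking a disjoint union of diagrams, we may write this subwedge as the localization of $(p_!n_\otimes r^*S^\alpha)_B$ for a single diagram $A\leftarrow T\to U$, where $U$ is now any finite $G$-set. Base change identifies this spectrum with $t_!n'_\otimes r'^*S^\alpha$, for the diagram
\[
 A\xleftarrow{r'}T\times B\xrightarrow{n'}U\times B\xrightarrow{t}B.
\]
Since $t_!$ is right adjoint to $t^*$, the lift corresponds to a map $c\colon t^*S^\beta\to(n'_\otimes r'^*S^\alpha)_\Lambda$. The original map is then $\tr_t(N_{n'}(r'^*\iota)\circ c)$.
\end{proof}

\subsection{The main theorem}\label{ss:main}
We return to an arbitrary subring $\Lambda\subset\bQ$, and prove Theorem \ref{t:main} in the following form.

\begin{thm}\label{t:main_restated}
For every natural operation $\theta$ on $\cN_\Lambda$ there is a $k$ such that $(2|G|)^k\theta$ is a Tambara polynomial. For each prime $p\notin\Lambda^\times$ dividing $2|G|$, the group of natural operations modulo Tambara polynomials has an element of order $p$. If $p$ divides $|G|$, it has elements of order $p^j$ for all $j$.
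\end{thm}

\begin{proof}
Put $N=2|G|$ and $\Lambda'=\Lambda[1/N]$. By Proposition \ref{p:complete}, the restriction of $\theta$ to $\cN_{\Lambda'}$ is a polynomial with coefficient in $\upis(\bS_{\Lambda'})$. Clearing denominators gives an integer $l$ and a polynomial $\theta'$ over $\Lambda$ such that $\psi=N^l\theta-\theta'$ vanishes on $\cN_{\Lambda'}$.

Suppose that no power of $N$ kills $\psi$. Then for each $k$ there are an object $E_k\in\cN_\Lambda$ and a class $x_k$ with $N^k\psi(x_k)\neq0$. By Lemma \ref{l:constructions}, $E=\prod E_k$ lies in $\cN_\Lambda$, and $E\to E[1/N]$ is a morphism. Let $x=(x_k)$. By naturality, $\psi(x)$ maps to zero in the homotopy of $E[1/N]$, so $N^k\psi(x)=0$ for some $k$. Projecting to $E_k$ gives a contradiction. This proves the first claim.

The operations $\omega$ and $\chi$ give elements of order $p$, by Propositions \ref{p:omega} and \ref{p:two}. Finally, suppose that $p$ divides $|G|$, and choose a subgroup $H$ of order $p$. The classes of the operations $\theta_V$ for $H$ have finite order by the first claim. By Proposition \ref{p:notpoly}, these orders are divisible by arbitrarily high powers of $p$.
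\end{proof}

\end{document}
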